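# Bilinear Bochner–Riesz means on Métivier groups: sharp thresholds and the role of the homogeneous dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We lower the smoothness threshold of Bagchi, Molla and Singh for bilinear Bochner–Riesz means on Métivier groups at every pair of exponents except $(2,2)$, $(2,\infty)$ and $(\infty,2)$, where it is optimal. We determine the critical index on $L^1\times L^1$, and whenever both exponents lie in the Stein–Tomas range of the first layer. We also show that the Euclidean theorem does not always transfer with the topological dimension: on $L^1\times L^\infty$ one needs $\alpha\ge Q/2-1$. This bound is sharp on Heisenberg-type groups whose centre has dimension at least two.

## 1. Introduction

Let $G=\mathbb R^n\times\mathbb R^m$ be a two-step group, with
$$(x,u)(x',u')=(x+x',u+u'+\tfrac12[x,x']),\qquad \lambda\cdot[x,x']=\langle J_\lambda x,x'\rangle .$$
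We assume that $G$ is a *Métivier group*: $J_\lambda$ is invertible for $\lambda\neq0$. Then $n$ is even and $n>m$. The group is of *Heisenberg type* if $J_\lambda^2=-|\lambda|^2I$. The topological and homogeneous dimensions are $d=n+m$ and $Q=n+2m$.

Let $L=-\sum_{j=1}^nX_j^2$ be the sub-Laplacian. For $\alpha>0$ and Schwartz functions $f,g$, put
$$\mathcal B^\alpha(f,g)(y)=\big[(1-L\otimes I-I\otimes L)_+^\alpha(f\otimes g)\big](y,y).$$
Throughout, $1\le p_1,p_2\le\infty$ and
$$a=1/p_1,\qquad b=1/p_2,\qquad 1/p=a+b .$$
Let $\alpha_*(p_1,p_2)$ be the infimum of the $\alpha>0$ for which $\mathcal B^\alpha:L^{p_1}\times L^{p_2}\to L^p$ is bounded. It is symmetric in $p_1,p_2$.

### Known results

Bagchi, Molla and Singh [BMS, Theorem 1.2] proved the bounds in the middle column of the table below. Their aim was to obtain the Euclidean results of [BGSY, LW] with $d$ in place of the Euclidean dimension. At $(1,1)$, $(1,2)$, $(1,\infty)$ this would give the thresholds $d-\frac12$, $\frac d2$, $\frac d2$. They obtained $d+1$, $\frac{d+1}2$, $\frac Q2$.

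Singh [S] proved the sharp $L^q$ estimate for Stein's square function when $\frac{2(m+1)}{m-1}\le q<\infty$, with a smaller range in three exceptional dimensions. He deduced better bilinear bounds for $2\le p_1,p_2<\infty$, in analogy with [JLV]. On Heisenberg groups, Müller, Niedorf, Seeger and Stovall [MNSS] proved a sharp square function estimate for $q>\frac{2(n+2)}{n-1}$. I know of no earlier lower bounds for $\alpha_*$.

### New results

Put
$$\kappa(\beta)=\max\{d\beta-\tfrac12,\ (d-\tfrac{n+1}2)\beta\},\qquad \gamma(a,b)=d(\tfrac12-b)+m(a-\tfrac12)-1 .$$

**Theorem 1.** *Let $m'=m-2$ if $G$ is of Heisenberg type with $m\ge2$, and $m'=m-1$ otherwise. Let $a\ge b$. Then $\mathcal B^\alpha$ is bounded whenever $\alpha$ exceeds the entry in the last column.*

| Range | [BMS] | This paper |
|---|---|---|
| (i) $a\le\frac12$ | $(d-1)(1-\frac1p)+(\frac12-\frac1p)_+$ | $\kappa(\frac12-a)+\kappa(\frac12-b)$ |
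| (ii) $a\ge\frac12$, $p\ge1$ | $Q(a-\frac12)+(d-1)(1-\frac1p)$ | $(d+m')(a-\frac12)+\max\{d(1-\frac1p)-1+a,\ (d-\frac{n+1}2)(1-\frac1p)\}$ |
| (iii) $b\le\frac12$, $p\le1$ | $(d+1)(a-\frac12)+(m-1)(\frac12-b)$ | $d(a-\frac12)+\big(m'(\frac12-b)-n(\frac1p-1)\big)_+$ |
| (iv) $b\ge\frac12$ | $(d+1)(\frac1p-1)$ | $d(a-\frac12)+(d-1)(b-\frac12)$ |

**Theorem 2.** *Let $G$ be of Heisenberg type with $m\ge2$, and let $\vartheta=\frac{m-2}{Q-1}$. If*
$$1-a\le\vartheta\,\frac{m-1}{2(m+1)},\qquad b\le\vartheta\,\frac{n-1}{2d},$$
*then $\mathcal B^\alpha$ is bounded for $\alpha>\gamma(a,b)$.*

**Theorem 3.** *On every Métivier group, and for all $p_1,p_2$,*
$$\alpha_*\ge\max\big\{d(\tfrac1p-1)-\tfrac12,\ \ d(1-\tfrac1p)-1,\ \ d(\tfrac12-b)-\tfrac12,\ \ \gamma(a,b)\big\}.$$

With $q_0=\frac{2(n+1)}{n-1}$, these theorems give the following exact values.

* On every Métivier group, $\alpha_*(1,1)=d-\frac12$.
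* On every Métivier group, $\alpha_*=d(1-\frac1p)-1$ for $p_1,p_2\ge q_0$, and $\alpha_*(2,q)=d(\frac12-\frac1q)-\frac12$ for $q\ge q_0$.
* On Heisenberg-type groups with $m\geq2$, $\alpha_*=\gamma(a,b)$ in the range of Theorem 2. In particular $\alpha_*(1,\infty)=\frac Q2-1$. This range has nonempty interior if $m\ge3$.

If $m'=0$, Theorem 1 contains the full analogue of the Euclidean theorem sought in [BMS]. If $m\ge3$, that analogue is **false**, because $\frac Q2-1>\frac d2$. Among Heisenberg-type groups it therefore holds exactly when $m\le2$.

Row (i) rests on a square function estimate for $q\ge q_0$, a range strictly larger than those of [S] and [MNSS]. The same estimate extends the linear Bochner–Riesz results of [N, MNSS].

**Corollary 4.** *On every Métivier group, $(1-L)_+^\alpha$ is bounded on $L^q$ if $|\frac12-\frac1q|\ge\frac1{n+1}$ and $\alpha>d|\frac12-\frac1q|-\frac12$.*

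We do not treat the endpoint $\alpha=\alpha_*$, and we claim sharpness only in the cases listed. For example, on a general Métivier group we obtain only $\frac Q2-1\le\alpha_*(1,\infty)\le\frac{Q-1}2$.

**Sources of the methods.** The use of square functions for the bilinear problem comes from [JLV], and the localization argument from [F]. The decomposition in the central frequency follows [N], and the mixed norms go back to [Mü]. Lemma 6(b) is a relative of the spectral projection bounds in [KR]. The splitting into periods in Section 5 follows [MS], and the phase function in Section 6 appears in [MM1].

## 2. Preliminaries

Below, $R\ge1$ is a parameter. We write $A\lessapprox B$ if $A\le C_\varepsilon R^\varepsilon B$ for every $\varepsilon>0$. A quantity is *negligible* if it is $O(R^{-N})$ for every $N$. Sums over $O(\log 2R)$ dyadic values are harmless.

### The heat kernel

The Fourier transform in $u$, written $f\mapsto f^\lambda$, turns $L$ into
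$$L_\lambda=-\Delta-i\langle J_\lambda x,\nabla\rangle+\tfrac14|J_\lambda x|^2 .$$
The matrix $|J_\lambda|=(-J_\lambda^2)^{1/2}$ has double eigenvalues $\nu_1,\dots,\nu_{n/2}\approx|\lambda|$. Let $x_j\in\mathbb R^2$ be the corresponding components of $x$. The bottom of the spectrum of $L_\lambda$ is $\mathcal E(\lambda)=\sum\nu_j$, with eigenfunction $e^{-\langle|J_\lambda|x,x\rangle/4}$. After rescaling the norm on the centre, we may assume $\mathcal E(\lambda)\ge|\lambda|$. This already holds on Heisenberg-type groups.

For $z=s+it$ with $s>0$, write $e^{-zL}f=f*h_z$. Mehler's formula [C] reads
$$h_z^\lambda(x)=(4\pi)^{-n/2}\prod_j\frac{\nu_j}{\sinh z\nu_j}\exp\big(-\tfrac14\nu_j\coth(z\nu_j)|x_j|^2\big).\tag{1}$$
The kernel of $e^{-zL_\lambda}$ is $h_z^\lambda(x-x')$ times a unimodular factor independent of $z$. We have
$$|\sinh z\nu|^2=\sinh^2s\nu+\sin^2t\nu,\qquad \operatorname{Re}(\nu\coth z\nu)=\frac{\nu\sinh s\nu\cosh s\nu}{|\sinh z\nu|^2}\ge\max\Big\{\frac s{|z|^2},\ \nu\tanh s\nu\Big\}.\tag{2}$$

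We use the following known facts. The kernel $h_1$ is Schwartz, and so is the kernel of $\chi(L)$ for $\chi\in C_c^\infty(\mathbb R)$ [H]. The Gaussian bound extends to complex times [CS]:
$$|h_z(x,u)|\lesssim s^{-Q/2}\exp\big(-cs(|x|^2+|u|)/|z|^2\big).\tag{3}$$
For row (iv) only, we need the wave estimate of Martini and Müller [MM2, Theorem 1.1(ii)], proved for Heisenberg-type groups in [MS]:
$$\|\chi(L)\cos(r\sqrt L)\|_{1\to1}\le C_\varepsilon(1+|r|)^{(d-1)/2+\varepsilon}.\tag{4}$$
Bilinear interpolation means the multilinear Riesz–Thorin theorem, which allows targets with $p<1$ [G, §7.2].

### Decomposition

For $\alpha>0$,
$$(\tau-\eta)_+^\alpha=\frac{\Gamma(\alpha+1)}{2\pi}\int_{\mathbb R}e^{z(\tau-\eta)}z^{-\alpha-1}\,dt,\qquad z=1+it.\tag{5}$$
Fix a real radial $\zeta\in C_c^\infty(\mathbb R^m)$, equal to $1$ for $|\lambda|\le1$ and supported in $|\lambda|\le2$. For dyadic $1\le\sigma\le R$, let $P_\sigma$ be the central Fourier multiplier $\zeta(\sigma\lambda)-\zeta(2\sigma\lambda)$ if $\sigma<R$, and $\zeta(R\lambda)$ if $\sigma=R$. Put
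$$U_t^\sigma=P_\sigma e^{-(1+it)L},\qquad U_t=\sum_\sigma U_t^\sigma .$$

Let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ on $[0,1]$. Applying $\chi(L)$ and the multiplier $\zeta(\lambda)$ to $f$ and $g$ does not change $\mathcal B^\alpha(f,g)$. A dyadic partition of the integral (5) therefore gives
$$\mathcal B^\alpha(f,g)=\sum_{R\ge1\text{ dyadic}}R^{-\alpha}B_R(\chi(L)f,\chi(L)g),\qquad B_R(f,g)=\frac1R\int\omega_R(t/R)\,e^{it}\,U_tf\;U_tg\,dt .$$
The $\omega_R$ are bounded in $C^\infty$ and supported in $[-2,2]$. For $R\ge2$ they vanish on $[-\frac12,\frac12]$.

Thus a bound $\lessapprox R^{\alpha_0}$ for $B_R(\chi(L)\cdot,\chi(L)\cdot)$ implies that $\mathcal B^\alpha$ is bounded for $\alpha>\alpha_0$. We write $B_R^\rho$ when $U_tf$ is replaced by $U_t^\rho f$, and $B_R^{\rho,\sigma}$ when in addition $U_tg$ is replaced by $U_t^\sigma g$.

### Localization in both layers

**Lemma 5.** *Let $z=s+it$ with $1\le s\le\sigma$ and $|t|\le2R$. Then $\|P_\sigma h_z\|_2\lesssim\sigma^{-m/2}$, and for every $N$,*
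$$|P_\sigma h_z(x,u)|\le C_N\Big(1+\frac{\sqrt s\,|x|}\sigma+\frac{|u|}{\sigma R}\Big)^{-N}.$$

*Proof.* By the spectral theorem and Plancherel, $\|P_\sigma h_z\|_2\le\|P_\sigma h_1\|_2\lesssim\sigma^{-m/2}$. By (1) and (2), $|P_\sigma h_z|\lesssim e^{-cs|x|^2/\sigma^2}$. It remains to prove the decay in $u$. For $\sigma=R$ this follows from (3).

Let $\sigma<R$, so that $|\lambda|\approx1/\sigma$. The oscillator $H_\lambda=-\Delta+\frac14|J_\lambda x|^2$ commutes with the rotations $e^{\tau J_\lambda}$, and hence with $L_\lambda$. So for $\operatorname{Re}w\ge0$, the operator $e^{-wL_\lambda}$ is a contraction in each norm
$$\|\varphi\|_{(k)}=\|(1+H_\lambda)^k\varphi\|_2 .$$
All frequencies of $H_\lambda$ are $\approx1/\sigma\le1$. Using creation and annihilation operators, $\|\varphi\|_{(k)}$ is therefore uniformly comparable to $\sum_D\|D\varphi\|_2$, where $D$ runs over the monomials of degree at most $2k$ in the components of $x/\sigma$ and $\nabla$.

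Writing $\partial_\lambda^j$ for any derivative of order $j$, we obtain
$$\|(\partial_\lambda^jL_\lambda)\varphi\|_{(k)}\lesssim\sigma^j\|\varphi\|_{(k+1)},\qquad\|\partial_\lambda^jh_1^\lambda\|_{(k)}\lesssim1 .$$
Differentiate $\partial_zh_z^\lambda=-L_\lambda h_z^\lambda$ in $\lambda$, and apply Duhamel's formula on the segment $[1,z]$. This gives
$$\|\partial_\lambda^jh_z^\lambda\|_{(k)}\lesssim1+R\sum_{i=1}^j\sigma^i\sup_{w\in[1,z]}\|\partial_\lambda^{j-i}h_w^\lambda\|_{(k+1)} .$$
By induction on $j$ and Sobolev embedding, $|\partial_\lambda^jh_z^\lambda(x)|\lesssim(\sigma R)^j$. Integration by parts in $\lambda$ finishes the proof. ∎

For $r\le\sigma$ and an arbitrarily small $\varepsilon>0$, put
$$E(r,\sigma)=\{|x|\le R^\varepsilon r,\ |u|\le R^{2\varepsilon}\sigma R\},\qquad E_\sigma=E(\sigma,\sigma).$$
These boxes satisfy $E^{-1}=E$ and $|E\cdot E|\lesssim|E|$. By Lemma 5, $P_\sigma h_z$ is dominated outside $E(\sigma/\sqrt s,\sigma)$, uniformly in $t$, by a function that is negligible in $L^1\cap L^\infty$. We discard such tails without further comment.

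Suppose that $\mathcal T$ is convolution with a Hilbert-space-valued kernel that is negligible in this sense outside a box $E$. Then for $q\ge2$, up to a negligible error,
$$\|\mathcal T\|_{q\to q}\lesssim|E|^{1/2-1/q}\|\mathcal T\|_{2\to q}.\tag{6}$$
Indeed, on $yE$ we may replace $f$ by $f\mathbf 1_{yE\cdot E}$. Apply Hölder's inequality and take the $L^q$ norm in $y$.

## 3. Square functions

In this section $2\le q\le\infty$ and $\beta=\frac12-\frac1q$. For a family $(F_t)$, write
$$[F]=\Big(\frac1R\int_{|t|\le2R}|F_t|^2dt\Big)^{1/2}.$$

**Lemma 6.** *Let $|\lambda|\le2/\sigma$, $1\le s\le\sigma\le R$ and $Y_t=sL_\lambda e^{-(s+it)L_\lambda}$. Then:*

(a) $\|[Y\varphi]\|^2_{L^2(|x|\le r)}\lesssim\min\{1,(s+r\sqrt s)/\sigma\}\,\|\varphi\|_2^2$ *for every $r>0$;*

(b) $\|[Y\varphi]\|_q^2\lessapprox\sigma^{-1}s^{1-n\beta}\|\varphi\|_2^2$ *if $\beta\ge\frac1{n+1}$.*

*Both bounds also hold, with $s=\sigma$, for $Y_t=e^{-(\sigma+it)L_\lambda}$.*

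*Proof.* The last assertion follows from $L^2$ contractivity and $\|e^{-\sigma L_\lambda}\|_{2\to\infty}\lesssim\sigma^{-n/4}$. The bound $1$ in (a) is the spectral theorem.

Cut $[-2R,2R]$ into $O(R/\sigma)$ intervals of length $c\sigma$, with $c$ so small that $c\sigma\nu_j\le1$ for all $j$. This accounts for the factor $\sigma^{-1}$. On one interval we use $TT^*$, which leads to convolution in time with
$$A(t)=s^2L_\lambda^2e^{-zL_\lambda},\qquad z=2s+it,\quad|t|\le c\sigma .$$
For $0\le\operatorname{Re}z\le2\sigma$ and $|\operatorname{Im}z|\le c\sigma$, formula (1) shows that $\partial_z^j\log h_z^\lambda(x)$, $j\ge1$, is a constant of size $O(|z|^{-j})$ plus a quadratic form in $x$ with coefficients $O(|z|^{-j-1})$. Hence $\partial_z^2h_z^\lambda=\Pi_zh_z^\lambda$, where $\Pi_z$ is an even polynomial of degree $4$ whose coefficients of degree $2j$ are $O(|z|^{-2-j})$.

(a) Expand $\Pi_z(x-x')$ in monomials and use $\|e^{-zL_\lambda}\|_{2\to2}\le1$. We obtain
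$$\|\mathbf 1_{|x|\le r}\,A(t)\,\mathbf 1_{|x|\le r}\|_{2\to2}\lesssim\min\{1,(s/|t|+sr^2/t^2)^2\}.$$
The integral in $t$ is $O(s+r\sqrt s)$, so Young's inequality proves (a).

(b) Split the range of $t$ into the piece $|t|\le s$, for which we set $T=s$, and dyadic pieces $|t|\approx T\ge s$. Let $\widehat A_T(\tau)$ be the Fourier transform in $t$ of one piece. Clearly $\|\widehat A_T(\tau)\|_{2\to2}\lesssim T$. We claim that
$$\|\widehat A_T(\tau)\|_{1\to\infty}\lesssim T^{1-n/2}(s/T)^{1/2}.\tag{7}$$
For the first piece this is immediate from (1) and (2).

For the other pieces, put $w=|x|^2/T$ and $\phi(t)=\frac14\sum\nu_j\cot(t\nu_j)|x_j|^2$. Then $|\phi''|\approx w/T^2$, and the logarithmic $t$-derivative of $e^{-i\phi}h_z^\lambda$ is $O(T^{-1}(1+sw/T))$. So the amplitude $s^2\Pi_zh_z^\lambda e^{-i\phi}$ has supremum and total variation
$$\lesssim(s/T)^2(1+w)^2\,T^{-n/2}e^{-csw/T}.$$
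Van der Corput's second derivative test contributes the factor $T(1+w)^{-1/2}$. Since $(s(1+w)/T)^{3/2}e^{-csw/T}\lesssim1$, this proves (7).

By interpolation,
$$\|\widehat A_T(\tau)\|_{q'\to q}\lesssim s^\beta T^{1-(n+1)\beta}\le s^{1-n\beta}.$$
By Plancherel in $t$ and Minkowski's inequality, the same bound holds for the time convolution from $L^{q'}_xL^2_t$ to $L^q_xL^2_t$. Summing over $T$ proves (b). ∎

Fix a Schwartz function $\psi$ on $\mathbb R^m$ with $\widehat\psi$ compactly supported and $|\psi|\ge1$ on the unit ball. Define
$$S_\sigma f=[U^\sigma f],\qquad Sf=\sum_\sigma S_\sigma f,\qquad V_\sigma f(x,u)=\Big(\int|\psi(w/R)\,S_\sigma f(x,u+w)|^2dw\Big)^{1/2}.$$

**Proposition 7.** *Let $\rho,\sigma\le R$ be dyadic.*

(a) $\|S_\sigma\|_{2\to2}\lesssim1$ *and* $\|S_\sigma\|_{1\to1}\lessapprox\sigma^{n/2}R^{m/2}$.

(b) *If $\beta\ge\frac1{n+1}$, then* $\|S_\sigma\|_{q\to q}\lessapprox\sigma^{n\beta-1/2}R^{m\beta}$ *and* $\|V_\sigma\|_{q\to q}\lessapprox\sigma^{d\beta-1/2}R^{m/2}$.

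(c) *Uniformly in $y\in G$,* $\|S_\sigma g\|^2_{L^2(yE_\rho)}\lessapprox\rho\max(\rho,\sigma)^{d-1}R^m\|g\|_\infty^2$.

*Proof.* (a) The $L^2$ bound is clear. Let $\delta$ be the point mass at the identity. By Minkowski's inequality and Lemma 5, $\|S_\sigma\|_{1\to1}\le\|S_\sigma\delta\|_1\lessapprox|E_\sigma|^{1/2}\sigma^{-m/2}$.

For (b) and (c), write
$$e^{-L}=e^{-\sigma L}+\sum_{1\le s<\sigma\text{ dyadic}}(e^{-sL}-e^{-2sL}).$$
Let $S_{\sigma,s}$ and $V_{\sigma,s}$ be the resulting pieces, with $s=\sigma$ for the first term. Their kernels are negligible outside $E(\sigma/\sqrt s,\sigma)$. Since $e^{-sL}-e^{-2sL}=\int_s^{2s}s'Le^{-s'L}\,ds'/s'$, Lemma 6 applies to every piece.

(b) Plancherel in $u$, Minkowski's inequality and Lemma 6(b) give
$$\Big\|\,\|S_{\sigma,s}f(x,\cdot)\|_{L^2_u}\Big\|_{L^q_x}\lessapprox\sigma^{-1/2}s^{(1-n\beta)/2}\|f\|_2 .$$
For each fixed $x$ we have
$$\|S_{\sigma,s}f\|_{L^q_u}\lesssim\sigma^{-m\beta}\|S_{\sigma,s}f\|_{L^2_u},\qquad\|V_{\sigma,s}f\|_{L^q_u}\lesssim R^{m/q}\|S_{\sigma,s}f\|_{L^2_u}.$$
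The first bound is Bernstein's inequality for $L^2_t$-valued functions with spectrum in $|\lambda|\le2/\sigma$. The second follows from the cases $q=2$ and $q=\infty$.

Now apply (6), with $|E|\lessapprox(\sigma/\sqrt s)^n(\sigma R)^m$. We obtain the stated bounds multiplied by $s^{1/2-n\beta}$, which is at most $1$.

(c) We may assume that $y$ is the identity. Put $\bar\sigma=\max(\rho,\sigma)$. For the piece $S_{\sigma,s}$ we may restrict $g$ to $E_\rho\cdot E(\sigma/\sqrt s,\sigma)$. Lemma 6(a) and Plancherel then give the bound
$$\min\{1,(s+\rho\sqrt s)/\sigma\}\,(\rho+\sigma/\sqrt s)^n\,(\bar\sigma R)^m\|g\|_\infty^2 .$$
If $\sigma/\sqrt s\le\rho$, the product of the first two factors is $O(\rho^n)$. Otherwise it is $\lesssim\sigma^{n-1}(s+\rho\sqrt s)s^{-n/2}\lesssim\rho\sigma^{n-1}$, since $n\ge2$. ∎

Summing (b) over $\sigma$ and interpolating with $L^2$, we get
$$\|S\|_{q\to q}\lessapprox R^{\kappa(\beta)},\qquad2\le q\le\infty.\tag{8}$$
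By (5), the $R$-th dyadic piece of $(1-L)_+^\alpha f$ is pointwise $O(R^{-\alpha}Sf)$. So (8) and duality prove Corollary 4.

## 4. Proof of Theorem 1

By Cauchy–Schwarz in $t$,
$$|B_R^{\rho,\sigma}(f,g)|\lesssim S_\rho f\cdot S_\sigma g.\tag{9}$$
Row (i) follows from (8) and Hölder's inequality. Proposition 7(a) gives
$$\|B_R^\rho\|_{L^2\times L^2\to L^1}\lessapprox1,\qquad\|B_R^\rho\|_{L^1\times L^2\to L^{2/3}}\lessapprox R^{d/2}(\rho/R)^{n/2}.\tag{10}$$

**The point $(1,\infty)$.** We claim that
$$\|B_R^\rho\|_{L^1\times L^\infty\to L^1}\lessapprox R^{d/2}(R/\rho)^{m'/2}.\tag{11}$$
By Minkowski's inequality and left invariance, it suffices to take $f=\delta$ and $\|g\|_\infty=1$. Then (9), Lemma 5 and Proposition 7(c) give
$$\|B_R^{\rho,\sigma}(\delta,g)\|_1\lessapprox\rho^{-m/2}\big(\rho\max(\rho,\sigma)^{d-1}R^m\big)^{1/2}.\tag{12}$$
This proves (11) with $m'=m-1$. The case $m'=m-2$ is proved in Section 5.

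**Rows (ii) and (iii).** For row (ii), interpolate the bound $R^{(d+m')/2}$ at $(1,\infty)$, taken with weight $2a-1$, and the bound of row (i) at $(2,q)$, where $1/q=b/(2-2a)$. For row (iii), interpolate the two bounds (10) and the bound (11), with respective weights $2-2a$, $2(a+b-1)$ and $1-2b$. Then sum over $\rho$.

**Row (iv).** The identity $e^{-zL}=(4\pi z)^{-1/2}\int_{\mathbb R} e^{-r^2/4z}\cos(r\sqrt L)\,dr$ shows that, apart from the $L^1$-bounded multiplier $\zeta(\lambda)$ applied to $f$ and $g$,
$$B_R(f,g)=\int_{\mathbb R^2}k_R(r)\,\cos(r_1\sqrt L)f\,\cos(r_2\sqrt L)g\,dr,\qquad k_R(r)=\frac1R\int\omega_R(t/R)\,e^{it}\,\frac{e^{-|r|^2/4z}}{4\pi z}\,dt,$$
where $z=1+it$.

For $R\ge2$, the last integral has phase $t+|r|^2/4t$, and its amplitude has supremum and variation $O(R^{-1}e^{-c|r|^2/R^2})$. If $|r|\le R/2$, the first derivative of the phase is at least $3/4$. Otherwise the second derivative has modulus $\gtrsim1/R$. Van der Corput's lemma gives
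$$|k_R(r)|\lesssim R^{-3/2}e^{-cr_1^2/R^2}e^{-cr_2^2/R^2},$$
and this is trivial for $R=1$.

Hence $|B_R(\chi(L)f,\chi(L)g)|\lesssim R^{-3/2}\,\mathcal Wf\cdot\mathcal Wg$, where
$$\mathcal Wf=\int_{\mathbb R} e^{-cr^2/R^2}\,|\chi(L)\cos(r\sqrt L)f|\,dr .$$
By (4), $\|\mathcal Wf\|_1\lessapprox R^{(d+1)/2}\|f\|_1$. So the norm from $L^1\times L^1$ to $L^{1/2}$ is $\lessapprox R^{d-1/2}$. Interpolation with (10) gives row (iv). ∎

## 5. Groups of Heisenberg type

In this section $G$ is of Heisenberg type and $m\ge2$, so $n\ge4$. We improve on (9) by using that $U_t^\sigma g$ varies slowly in $u$.

Fix $\rho<R$. By complex conjugation, it suffices to treat the part of $B_R^\rho$ with $t\in[R/2,2R]$. For $\varphi\in L^2([R/2,2R])$ put
$$k_\varphi=\int\varphi(t)P_\rho h_{1+it}\,dt,\qquad\mathcal Nf(x,u)=\sup_{\|\varphi\|_2\le1}\Big(\int_{|w|\le R}|f*k_\varphi(x,u+w)|^2dw\Big)^{1/2}.$$

**Lemma 8.** *For $0<p\le2$,*
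$$\|B_R^{\rho,\sigma}(f,g)\|_p\lesssim R^{-(m+1)/2}\sigma^{-m/2}\|\mathcal Nf\cdot V_\sigma g\|_p .$$

*Proof.* Fix $(x,u)$ and write
$$\psi(w/R)\,U_t^\sigma g(x,u+w)=\int e^{i\lambda\cdot w}\varphi_\lambda(t)\,d\lambda .$$
Only $|\lambda|\lesssim1/\sigma$ occurs. By Cauchy–Schwarz and Plancherel, $\int\|\varphi_\lambda\|_2\,d\lambda\lesssim\sigma^{-m/2}R^{1/2}V_\sigma g(x,u)$. Minkowski's inequality now gives
$$\|B_R^{\rho,\sigma}(f,g)(x,u+\cdot)\|_{L^2(|w|\le R)}\lesssim R^{-1/2}\sigma^{-m/2}\,\mathcal Nf(x,u)\,V_\sigma g(x,u).$$
Bound the $L^p$ average over $|w|\le R$ by the $L^2$ average, and integrate $p$-th powers over $(x,u)$. ∎

**Lemma 9.** (a) $\|\mathcal N\delta\|_2^2\lessapprox R^m\rho^{1-m}$.

(b) *If $1\le p_1\le\frac{2(m+1)}{m+3}$, then* $\|\mathcal Nf\|_{p_1}\lessapprox\rho^{(d+1)/2}R^{ma}\|f\|_{p_1}$.

We first deduce the remaining upper bounds from Lemma 9.

*Proof of (11) with $m'=m-2$.* If $\sigma\le\rho$, which includes the case $\rho=R$, then (12) gives the bound $R^{d/2}$. Let $\rho<\sigma$ and $\|g\|_\infty=1$. Averaging Proposition 7(c) over central translates gives $\|V_\sigma g\|^2_{L^2(E_\rho)}\lessapprox R^{2m}\rho\sigma^{d-1}$. Since $\mathcal N\delta$ is negligible outside $E_\rho$, Lemmas 8 and 9(a) yield
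$$\|B_R^{\rho,\sigma}(\delta,g)\|_1\lessapprox\rho^{1-m/2}\sigma^{(n-1)/2}R^{m-1/2}\le R^{d/2}(R/\rho)^{(m-2)/2}.\qquad∎$$

*Proof of Theorem 2.* Suppose first that $1-a\le\frac{m-1}{2(m+1)}$ and $b\le\frac{n-1}{2d}$. Then $\beta=\frac12-b\ge\frac{m+1}{2d}\ge\frac1{n+1}$. For $\rho<R$, Lemmas 8 and 9(b) and Proposition 7(b) give
$$\|B_R^{\rho,\sigma}\|\lessapprox\rho^{(d+1)/2}R^{ma-1/2}\sigma^{d\beta-(m+1)/2}\le\rho^{(d+1)/2}R^{\gamma(a,b)} .$$
The final bound also holds for $\rho=R$, since then (9) and Proposition 7 give the smaller bound $R^{d(a-1/2)+d\beta-1/2}$.

At $(a,b)=(1,0)$, the bound (11) equals $\rho^{-(m-2)/2}R^{\gamma(1,0)}$. Interpolate the two bounds with weights $\vartheta$ and $1-\vartheta$. The powers of $\rho$ cancel, and $\gamma$ is affine. So $\|B_R\|\lessapprox R^{\gamma(a,b)}$ in the stated range. ∎

### Proof of Lemma 9

With $r=|\lambda|\approx1/\rho$, formula (1) becomes $h_{1+it}^\lambda(x)=cM(tr,r,x)$, where
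$$M(\theta,r,x)=\Big(\frac r{\sinh(r+i\theta)}\Big)^{n/2}\exp\big(-\tfrac14r|x|^2\coth(r+i\theta)\big).$$
Put
$$\xi=(1+\rho|\sin\theta|)^{-1}\approx\frac r{|\sinh(r+i\theta)|},\qquad D(\theta,x)=\xi^{n/2}e^{-c\xi^2|x|^2},$$
with $c$ small. For $i+j\ge1$, the derivative $\partial_r^i\partial_\theta^j$ of the exponent in $M$ is $O(\rho^{2i+j}\xi^2|x|^2)$. Together with (2) and $n\ge4$, this gives
$$|\partial_r^i\partial_\theta^jM|\lesssim\rho^{2i+j}D,\qquad\int D^2\big(1+(\xi|x|)^{-2}\big)\,dx\lesssim1.\tag{13}$$
Let $\bar D(x)^2=\int_0^{2\pi}D^2\,d\theta$, so that $\|\bar D\|_2\lesssim1$.

Expanding $M$ in powers of $e^{-r-i\theta}$ gives $M=\sum_{k\ge1}M_k(r,x)e^{-ik\theta}$. By (13),
$$\sum_k(1+k/\rho)^2|M_k|^2\lesssim\bar D^2,\qquad|\partial_r^iM_k|\lesssim\rho^{2i}(1+k/\rho)^{-N}.\tag{14}$$

**Proof of (b).** The central Fourier transform of $k_\varphi(x,\cdot)$ is a cutoff to $r\approx1/\rho$ times $\sum_kM_k(r,x)\widehat\varphi(kr)$. By (14) and Cauchy–Schwarz,
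$$\|k_\varphi(x,\cdot)\|_2^2\lesssim\rho^{1-m}\bar D(x)^2\sum_kk^{-1}(1+k/\rho)^{-2}\lessapprox\rho^{1-m}\bar D(x)^2 .$$
The function $k_\varphi(x,\cdot)$ is radial. By the Stein–Tomas theorem in $\mathbb R^m$, convolution with it has $L^{p_1}\to L^2$ norm $\lesssim\rho^{m(1-a)}\|k_\varphi(x,\cdot)\|_2$. Using Lemma 5 to localize $f$, we get
$$\mathcal Nf(x,u)\lessapprox\rho^{m(1-a)+(1-m)/2}\int_{|x-x'|\lessapprox\rho}\bar D(x-x')\,\|f(x',\cdot)\|_{L^{p_1}(\mathcal U)}\,dx',$$
where $\mathcal U$ is a ball of radius $\lessapprox\rho R$ centred at $u-\frac12[x',x]$. Taking the $L^{p_1}$ norm in $u$ costs $(\rho R)^{ma}$. Young's inequality in $x$ costs $\rho^{n/2}$. This proves (b).

**Proof of (a): reduction to one variable.** The Fourier transform of surface measure on $S^{m-1}$, evaluated at radius $v$, has the form $v^{-(m-1)/2}\sum_\pm e^{\pm iv}b_\pm(v)$, with every $(v\partial_v)^jb_\pm$ bounded on $(0,\infty)$. Expand $b_\pm(r|u|)$, smoothly cut off to $\rho r\approx1$, in a Fourier series in $\rho r$. The coefficients decay rapidly, uniformly in $|u|$.

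Thus $(\rho|u|)^{(m-1)/2}k_\varphi(x,u)$ is a rapidly convergent combination of terms $T_x\varphi(\pm|u|)$, where
$$T_x\varphi(v)=\iint\varphi(t)\,e^{irv}M(tr,r,x)\,\Theta(\rho r)\,dr\,dt$$
and $\Theta$ is smooth and supported in $[\frac12,2]$.

Let $\Lambda(x,s)$ be the norm of $T_x$ from $L^2([R/2,2R])$ to $L^2(|v-Rs|\le R)$. A ball of radius $R$ centred at $u$ covers a fraction $O((1+|u|/R)^{1-m})$ of any sphere centred at $0$. Hence, by polar coordinates and Lemma 5, part (a) follows from
$$\iint_{|x|\lessapprox\rho,\ |s|\lessapprox\rho}\Lambda(x,s)^2\,ds\,dx\lessapprox1,\tag{15}$$
with constants depending on finitely many derivatives of $\Theta$.

**Case 1: $\rho^2\le R$.** The $k$-th Fourier mode of $M$ contributes the kernel $\int e^{ir(v-kt)}M_k(r,x)\Theta(\rho r)\,dr$. By (14), this is negligible unless $|v-kt|\le R^{1+\varepsilon}$. In that term we may therefore replace $\varphi$ by its restriction $\varphi_k$ to $\{t:|kt-Rs|\le2R^{1+\varepsilon}\}$.

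Each $t\approx R$ lies in $\lessapprox1$ of these sets, and $\varphi_k=0$ unless $1+|s|\lessapprox k$. By Plancherel and (14),
$$\|T_x\varphi\|^2_{L^2(|v-Rs|\le R)}\lesssim\bar D(x)^2\sum_k\frac{\|\varphi_k\|_2^2}k\lessapprox\frac{\bar D(x)^2}{1+|s|}\|\varphi\|_2^2 .$$
This proves (15).

**Case 2: $\rho^2>R$.** Put $K=R/\rho$, so $2\le K<\rho$. Substitute $t=R/\tau$, $r=\theta\tau/R$ and $v=R(s+w)$. Then $T_x$ is unitarily equivalent to
$$\Phi\mapsto\iint\Phi(\tau)\,e^{i\theta\tau(s+w)}A(\theta,\tau)\,d\theta\,d\tau,\qquad|w|\le1,$$
where $A=M(\theta,\theta\tau/R,x)\,\Theta(\theta\tau/K)$. We include in $A$ a cutoff in $\tau$, equal to $1$ on $[\frac12,2]$ and supported in $[\frac14,4]$. On the support of $A$ we have $\theta\approx K$. By (13), $|\partial_\tau^jA|\lesssim\rho^j$.

Split the $\theta$-integral into the $O(K)$ intervals $I_l=[l\pi,(l+1)\pi]$, and call the pieces $T^l$. Define
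$$\mathcal J_l(x,s)=\sup_\tau\ \sup_{I\subset I_l}\Big|\int_Ie^{i\theta\tau s}A(\theta,\tau)\,d\theta\Big|,$$
where $I$ runs over intervals.

*Norm of one piece.* With $\theta_l=(l+1)\pi\approx K$, write $e^{i\theta\tau w}=e^{i\theta_l\tau w}e^{i(\theta-\theta_l)\tau w}$, and expand the last factor in its Taylor series. After an integration by parts, the $\theta$-integral in the $j$-th term is $O(C^j\mathcal J_l/j!)$. Plancherel in $w$ gives $\|T^l\|\lesssim K^{-1/2}\mathcal J_l$.

*Almost orthogonality.* On $I_l$ we have $|\theta(s+w)-l\pi s|\lessapprox\rho$. Since $|\partial_\tau^jA|\lesssim\rho^j$, the operator $T^l$ depends, up to a negligible error, only on the restriction of $\widehat\Phi$ to an interval of length $\lessapprox\rho$ about $-l\pi s$. These $O(K)$ intervals overlap $\lessapprox\rho/(1+|s|)$ times. By Cauchy–Schwarz,
$$\Lambda(x,s)^2\lessapprox\frac\rho{1+|s|}\cdot\frac1K\sum_l\mathcal J_l(x,s)^2 .$$
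It remains to prove that, for each $l$,
$$\iint_{|s|\lessapprox\rho}\frac\rho{1+|s|}\,\mathcal J_l(x,s)^2\,ds\,dx\lessapprox1.\tag{16}$$

The part of $I_l$ where $|\sin\theta|\le1/\rho$ contributes $O(\rho^{-1}e^{-c|x|^2})$ to $\mathcal J_l$, which is acceptable. On the rest of $I_l$ put
$$H(\theta)=\frac{|x|^2\theta\cot\theta}{4R},\qquad F(\theta)=-H'(\theta)=\frac{|x|^2(\theta-\sin\theta\cos\theta)}{4R\sin^2\theta}\approx\rho\,\xi^2|x|^2 .$$
The derivative $F'$ has the sign of $1-\theta\cot\theta$, so it changes sign at most once on $I_l$. We can therefore split the rest of $I_l$ into $O(\log R)$ intervals $I'$, on each of which $F$ is monotone and $|\sin\theta|$ varies by at most a factor $2$. On such an interval we treat $\xi$ and $D$ as constant in $\theta$, decreasing $c$ if necessary.

Write $A=e^{i\tau H}A_0$. The exponential factor in $A_0$ has the exponent
$$\frac{r|x|^2\sinh r}{4\sinh(i\theta)\sinh(r+i\theta)},\qquad r=\theta\tau/R,$$
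whose $\theta$-derivative is $O(\xi^2|x|^2/|\sin\theta|)$. Since $|I'|\lesssim|\sin\theta|$, the supremum and variation of $A_0$ on $I'$ are $O(D)$. So $I'$ contributes $O(D\,\mathcal I(s))$ to $\mathcal J_l$, where
$$\mathcal I(s)=\sup_{1/4\le\tau\le4}\ \sup_{I\subset I'}\Big|\int_Ie^{i\tau(\theta s+H(\theta))}d\theta\Big| .$$

Let $\mu_\eta(s)=|\{\theta\in I':|s-F(\theta)|\le\eta\}|$. The first derivative test gives $\mathcal I(s)\lesssim\mu_\eta(s)+1/\eta$ for every $\eta>0$. Take the least dyadic $\eta\in[\frac12,R]$ with $\mu_\eta\ge1/\eta$, and apply the test at $\eta/2$, noting that $\mu_{1/4}\le\pi<4$. This gives $\mathcal I^2\lesssim\eta^{-2}\le\mu_\eta/\eta$. If there is no such $\eta$, apply the test at $R$. In either case,
$$\mathcal I(s)^2\lesssim R^{-2}+\sum_{1/2\le\eta\le R\text{ dyadic}}\mu_\eta(s)/\eta .$$
For $F>0$ and these $\eta$ we have $\eta^{-1}\int_{|s-F|\le\eta}(1+|s|)^{-1}ds\lesssim(\log R)/F$. Hence
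$$\int_{|s|\lessapprox\rho}\frac\rho{1+|s|}\,\mathcal I(s)^2\,ds\lessapprox1+\int_{I'}\frac\rho{F(\theta)}\,d\theta\lesssim1+(\xi|x|)^{-2}.$$
Multiply by $D^2$ and integrate in $x$, using (13). This proves (16), and with it Lemma 9. ∎

## 6. Proof of Theorem 3

Fix $\alpha>0$ and a small $\varepsilon>0$, and let $R\to\infty$. Let $Z$ be the central multiplier $\zeta(R^{1+2\varepsilon}\lambda)$. For $y=(x,u)$, write $y'=(x/R,u/R^2)$.

### Kernel asymptotics

For small $\mu\in\mathbb R^m$, put
$$\Psi(\mu,y)=4\mu\cdot u+\langle|J_\mu|\cot|J_\mu|\,x,x\rangle=|x|^2+4\mu\cdot u-\tfrac13|J_\mu x|^2+O(|\mu|^4|x|^2).$$
This function is analytic in $\mu$. By the Métivier condition, its $\mu$-Hessian is at most $-c|x|^2I$. So for $|u|\ll|x|^2$ it has a unique small critical point $\mu(y)=O(|u|/|x|^2)$.

Define $\ell(y)=\Psi(\mu(y),y)^{1/2}$. This function is smooth, and
$$\ell(y)=R\,\ell(y'),\qquad\ell(x,0)=|x|,\qquad\nabla_u\ell(x,0)=0 .$$
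Let $\Omega=\{R/2\le|x|\le3R,\ |u|\le R^{2-3\varepsilon}\}$.

**Lemma 10.** *Let $k\in\{1,2\}$ and $\tau\in[\frac14,1]$. Let $\mathcal K_\tau^k$ be the kernel on $G^k$ of $(\tau-\sum_iL_i)_+^\alpha Z^{\otimes k}$, where $L_i$ acts on the $i$-th factor. On $\Omega^k$, up to a negligible error,*
$$\mathcal K_\tau^k=R^{-\alpha-\frac12-k(Q-\frac d2)}\operatorname{Re}\Big[A\exp\Big(i\sqrt\tau\,\big(\textstyle\sum_i\ell(y_i)^2\big)^{1/2}\Big)\Big].$$
*Here $A$ is bounded in $C^\infty$ as a function of $\tau$ and the $y_i'$. Moreover $A=c_kA_0+O(1/R)$, where $c_k\ne0$ is a constant and $A_0\approx1$ is positive.*

*Proof.* By (5), $\mathcal K_\tau^k=c\int e^{z\tau}z^{-\alpha-1}\prod_iZh_z(y_i)\,dt$ with $z=1+it$. Split this integral smoothly at $|t|\approx R^{1-\varepsilon}$ and $|t|\approx R^{1+\varepsilon}$. The part with small $|t|$ is negligible by (3).

*Large $|t|$.* Homogeneity gives $2z\partial_zh_z=-(Q+\mathcal D)h_z$, where
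$$\mathcal D=x\cdot\nabla_x+2u\cdot\nabla_u=x\cdot X+2u\cdot\nabla_u .$$
All left-invariant derivatives of $h_{1+it}=h_{1/2+it}*h_{1/2}$ are bounded uniformly in $t$, by Cauchy–Schwarz. Moving the $u$-derivatives onto the kernel of $Z$, we get on $\Omega$
$$|Z\mathcal D^jh_z|\lesssim(1+|x|+|u|/R)^j\lesssim R^j .$$
Thus $|\partial_t^jZh_z|\lesssim(R/|t|)^j$. Integration by parts against $e^{it\tau}$ shows that this part is negligible.

*Intermediate $|t|$.* Negative $t$ contributes the complex conjugate of positive $t$, so let $t>0$. Substituting $\lambda=\mu/t$ in (1), we find
$$Zh_z(y)=c\,t^{-m}z^{-n/2}\int e^{i\Psi(\mu,y)/4t}\,\mathfrak a(\mu,1/t,x/t)\,\zeta(R^{1+2\varepsilon}\mu/t)\,d\mu .$$
Here $|\mu|\lesssim R^{-\varepsilon}$ and $\mathfrak a$ has bounded derivatives. Also $\mathfrak a(\mu,0,\cdot)>0$: it equals $\det(C_\mu)^{1/2}\exp(-\frac14|C_\mu\,\cdot|^2)$, where $C_\mu=|J_\mu|/\sin|J_\mu|$.

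With $t=Rt'$, the total phase is $R$ times
$$\tau t'+\frac1{4t'}\sum_i\Psi(\mu_i,y_i').$$
Its only critical point is $\mu_i=\mu(y_i)=O(R^{-3\varepsilon})$, $t'=(\sum_i\ell(y_i')^2/4\tau)^{1/2}$. The Hessian there is block diagonal and uniformly nondegenerate, with constant signature. The critical value is $\sqrt\tau\,(\sum_i\ell(y_i')^2)^{1/2}$.

All cutoffs equal $1$ within distance $R^{-3\varepsilon}$ of the critical point. Outside that neighbourhood the gradient is $\gtrsim R^{-C\varepsilon}$, and each integration by parts gains $R^{-1+C\varepsilon}$. We may therefore replace the cutoffs by a fixed one. Stationary phase in $km+1$ variables now gives the result, with the power
$$R\cdot R^{-\alpha-1}\cdot R^{-k(m+n/2)}\cdot R^{-(km+1)/2}=R^{-\alpha-\frac12-k(Q-\frac d2)}.\qquad∎$$

Assume now that $\mathcal B^\alpha:L^{p_1}\times L^{p_2}\to L^p$ is bounded. In each example we let $R\to\infty$ and then $\varepsilon\to0$.

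### The first condition

Let $f=Z\chi(L)\delta$. Then $\|f\|_q\lesssim R^{-m(1-1/q)}$ and $\mathcal B^\alpha(f,f)(y)=\mathcal K_1^2(y,y)$. On $\Omega$ we have $\partial\ell/\partial|x|=1+o(1)$, so the oscillating factor in Lemma 10 has modulus $\gtrsim1$ on a fixed proportion of $\Omega$. Therefore
$$R^{-\alpha-\frac12+d-2Q+Q/p-C\varepsilon}\lesssim R^{-m(2-1/p)} .$$
This gives $\alpha\ge d(\frac1p-1)-\frac12$.

### A focusing function

Let $\eta\ge0$ be smooth, supported in $\{1\le|x|\le2,\ |u|\le\frac12\}$, and equal to $1$ on $\{\frac98\le|x|\le\frac{15}8,\ |u|\le\frac14\}$. Define $g=Zg_0$, where
$$g_0(y^{-1})=e^{-i\ell(y)/\sqrt2}\,\eta(x/R,\ u/R^{2-3\varepsilon}).$$
Then $g$ is Schwartz and $\|g\|_q\lesssim R^{Q/q}$.

We evaluate at points $y_0=(x_0,Rv)$ with $|x_0|\le c_0$ and $v$ bounded, where $c_0$ is a small constant. We have
$$(\tau-L)_+^\alpha g(y_0)=\int g_0(y^{-1})\,\mathcal K_\tau^1(yy_0)\,dy,$$
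and there is a similar formula for $\mathcal B^\alpha(g,g)(y_0)$ with $\mathcal K_1^2$. On the support of the integrand, $yy_0\in\Omega$. Since $y_0'=(x_0,v)/R$, the difference $\ell(yy_0)-\ell(y)$ is bounded in $C^\infty$ as a function of $y'$. Since $\nabla_u\ell(y')=O(R^{-3\varepsilon})$, this difference is $O(c_0+R^{-3\varepsilon})$.

Insert Lemma 10. Use $s=\ell(y)/R$ as a coordinate in place of $|x|/R$, and integrate out the other coordinates. The complex conjugate term in Lemma 10 has no stationary point in $s$, so it is negligible. Up to negligible errors, we obtain
$$(\tau-L)_+^\alpha g(y_0)=R^{\frac{d-1}2-\alpha-3m\varepsilon}\int_{\mathbb R}e^{iRs(\sqrt\tau-1/\sqrt2)}\,W_1(\tau,s)\,ds,\tag{17}$$
$$\mathcal B^\alpha(g,g)(y_0)=R^{d-\frac12-\alpha-6m\varepsilon}\int_{\mathbb R^2}e^{iR(|s|-(s_1+s_2)/\sqrt2)}\,W_2(s)\,ds.\tag{18}$$
Uniformly in $R$ and $y_0$, the amplitudes $W_k$ have the following properties:

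* They are bounded in $C^\infty$ and supported where $s\in[\frac12,3]^k$.
* Their arguments lie within $1/10$ of a constant.
* They satisfy $|W_k|\gtrsim1$ for $s\in[\frac54,\frac74]^k$.

### The second condition

In polar coordinates, the phase in (18) is $R|s|(1-\cos(\phi-\frac\pi4))$. Stationary phase in $\phi$ shows that the integral has modulus $\gtrsim R^{-1/2}$. The points $y_0$ fill a set of measure $\approx R^m$, so
$$R^{d-1-\alpha-6m\varepsilon+m/p}\lesssim R^{Q/p}.$$
This gives $\alpha\ge d(1-\frac1p)-1$.

### The third and fourth conditions

Let $\mathfrak b\ge0$ be smooth and supported where $\frac14\le\mathcal E(\lambda)\le\frac34$. Define the Schwartz function
$$f(x,u)=\int e^{i\lambda\cdot u}\,e^{-\langle|J_\lambda|x,x\rangle/4}\,\mathfrak b(\lambda)\,d\lambda .$$
The integrand is an eigenfunction of $L$ with eigenvalue $\mathcal E(\lambda)$. Put $\Xi(\lambda)=\sqrt{1-\mathcal E(\lambda)}-1/\sqrt2$. By (5) and (17), up to a negligible error,
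$$\mathcal B^\alpha(f,g)(y_0)=R^{\frac{d-1}2-\alpha-3m\varepsilon}\iint e^{iR(\lambda\cdot v+s\,\Xi(\lambda))}\,e^{-\langle|J_\lambda|x_0,x_0\rangle/4}\,\mathfrak b(\lambda)\,W_1(1-\mathcal E(\lambda),s)\,d\lambda\,ds.\tag{19}$$

Away from $0$, the function $\mathcal E=\frac12\operatorname{tr}|J_\lambda|$ is smooth, positive and homogeneous of degree one. So $\Sigma=\{\Xi=0\}=\{\mathcal E=\frac12\}$ is a compact smooth hypersurface. Let $\lambda_0$ be a point of $\Sigma$ farthest from the origin. All principal curvatures of $\Sigma$ at $\lambda_0$ are nonzero; for $m=1$ this condition is vacuous.

*Third condition.* Take $\mathfrak b(\lambda)=R^m\mathfrak b_0(R(\lambda-\lambda_0))$, where $\mathfrak b_0\ge0$ is a bump with small support about $0$. Then $\|f\|_{p_1}\lesssim R^{ma}$. For $|v|\le1$, the phase in (19) varies by at most $1/10$ on the support of the integrand, so the integral has modulus $\gtrsim1$. Hence
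$$R^{\frac{d-1}2-\alpha-3m\varepsilon+m/p}\lesssim R^{ma+Qb}.$$
This gives $\alpha\ge d(\frac12-b)-\frac12$.

*Fourth condition.* Take $\mathfrak b$ independent of $R$, with small support, and equal to $1$ near $\lambda_0$. Then $\|f\|_{p_1}\approx1$. The critical points in (19) are given by
$$\lambda\in\Sigma,\qquad v=-s\nabla\Xi(\lambda).$$
By the curvature condition they are nondegenerate, and $(\lambda,s)\mapsto-s\nabla\Xi(\lambda)$ is a diffeomorphism onto its image for $\lambda\in\Sigma$ near $\lambda_0$ and $s>0$.

So for $v$ in a fixed open set there is exactly one critical point, and it satisfies $\mathfrak b(\lambda)=1$ and $s\in[\frac54,\frac74]$. By stationary phase, the integral then has modulus $\gtrsim R^{-(m+1)/2}$. Hence
$$R^{\frac{d-1}2-\frac{m+1}2-\alpha-3m\varepsilon+m/p}\lesssim R^{Qb}.$$
This gives $\alpha\ge\gamma(a,b)$, and completes the proof of Theorem 3. ∎
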